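\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Pat}{\mathcal{P}}
\newcommand{\GP}{\mathcal{G}_{\mathcal{P}}}
\newcommand{\LTS}{\mathcal{L}}
\newcommand{\st}{^{\star}}
\newcommand{\eps}{\epsilon}
\newcommand{\q}{\mathord{?}}
\newcommand{\cyc}[1]{{\cdot}#1{\cdot}}

\title{Thermodynamic graph-rewriting by case analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the main theorem of thermodynamic
graph-rewriting, due to Danos, Harmer and Honorato-Zimmer. The data are
finitely many reversible site graph rules $\G$ and finitely many connected
patterns $\Pat$. The theorem refines $\G$ into a finite rule set $\GP$ which
(i) performs exactly the transitions of $\G$; and (ii) for any costs on the
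patterns and any compatible rates, has detailed balance for the Boltzmann
distribution and converges to it.

We build $\GP$ by splitting each rule into cases, one site at a time. The
cases are exclusive and exhaustive at every stage, and a counting argument
shows that each has a definite energy balance after a bounded number of
rounds. Multi-sums, faithful growth policies and their decomposition theorem
are not needed. The argument covers a whole class of splitting strategies,
including the original absorb-or-avoid one.
\end{abstract}

\maketitle

\section{Introduction}

A stochastic graph-rewriting model is usually specified by its rules and
their rates, and its equilibrium is whatever these happen to produce.
Statistical mechanics starts from the other end, with an energy function, and
looks for a dynamics to match. Danos, Harmer and Honorato-Zimmer
\cite{concur,dhh} showed that one can do the same in a reversible fragment of
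the site graph language Kappa. One supplies generating rules $\G$, which say
what may happen, and connected patterns $\Pat$, whose occurrences carry the
energy. A generator may change the energy by different amounts in different
contexts, so that no single rate suits it. Their main theorem
\cite[Th.~3.2]{dhh} says that $\G$ can be replaced by a \emph{finite} set $\GP$
of more specific rules, with the same transitions, for which suitable rates
exist. (For energy-based modelling in the related language BioNetGen, see
Refs.~\cite{hogg,ebng}.)

Nearly all the work lies in obtaining $\GP$. Ref.~\cite{dhh} describes the new
rules all at once, as the `mature' extensions of a growth policy, following
the theory of rule refinement of Refs.~\cite{sym,gp}. One must then show that
these extensions neither overlap nor leave anything out. The proof uses
multi-sums, a lemma on prefixes of epis, a unique decomposition theorem for
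faithful policies, and separate arguments for faithfulness, exhaustivity and
finiteness. We know of no other route to the theorem in the literature.

In this paper we reach the rules by steps. A step asks one question about the
context of a rule, either ``what is this site bound to?''\ or ``which agent
carries this site?'', and makes one rule for each possible answer. Whatever
questions are asked, the resulting cases are finitely many, exclusive and
exhaustive. It only remains to ask enough of them. For this, we observe that
each round of questions uncovers a new piece of every occurrence that the rule
creates or destroys, until that occurrence is entirely in view.

We obtain everything that Ref.~\cite{dhh} asserts of the rules in $\GP$, for the
same generators, patterns and rates. The questions can be chosen with much
freedom. If we take them from the absorb-or-avoid policy of Ref.~\cite{dhh}, we
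get the procedure followed in the worked example of that paper, and the very
same rules. We do not take literally its definition of $\GP$ by \emph{all}
mature extensions: as we show in \S\ref{literal}, these can overlap and can be
infinitely many.

The setting, the running example, the ideas of balance and relevance, and the
final detailed balance computation come from Ref.~\cite{dhh}. Refining a Kappa
pattern by successive case distinctions is also a known device; Feret and L\'y
use it for reachability analysis \cite{fl}. Our contribution is to show that
this device and one counting argument prove the whole theorem.

\medskip\noindent\emph{Outline:}
In \S\ref{rewriting} we recall site graph rewriting and describe the splitting
step. In \S\ref{rulegen} we iterate this step and prove the main theorem. The
only outside result used is the convergence of finite Markov chains. The
comparison with the original policy in \S\ref{aoa} is not needed for the
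proof.

\subsection{Running example: chains and triangles}
Take three agent types $1$, $2$, $3$, each with a left and a right site, and
let the right site of $i$ bind the left site of $i+1$ modulo $3$. As in
Ref.~\cite{dhh}, we write chains as words and the triangle as $T=\cyc{123}$. The
outer site at an end of a chain is free if it is unmarked, unspecified if it is
marked `?', and bound to a site of some agent of type $i$ if it is marked with
an exponent $i$. The generators make and break edges, and the patterns are
$\q12\q$, $\q23\q$, $\q31\q$ and $T$. The generator $g_{12}$ which breaks the
edge of $\q12\q$ sometimes destroys a triangle and sometimes does not, so it
has to be refined.

\section{Site graph rewriting}\label{rewriting}

\subsection{Site graphs and embeddings}
Fix a \emph{contact graph} $C$. It consists of finitely many agent types,
finitely many site types, each belonging to one agent type, and a symmetric
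relation saying which site types may bind.

A \emph{site graph} has finitely many typed \emph{agents} and \emph{sites},
joined by two sorts of link. An \emph{attachment} $(s,u)$ joins a site $s$ to
an agent $u$, where the type of $s$ belongs to that of $u$. An \emph{edge}
joins two distinct sites whose types may bind. A site is \emph{dangling} if it
has no attachment, and \emph{free} if it has no edge. We require that
\begin{itemize}
\item each site has at most one attachment and at most one edge;
\item no agent has two sites of the same type;
\item each dangling site has an edge to a non-dangling site.
\end{itemize}
Connectedness refers to both sorts of link. A site type $\tau$ is
\emph{missing} at an agent $u$ if it belongs to the type of $u$, but $u$ has no
site of type $\tau$. A \emph{mixture} is a site graph with no dangling and no
missing sites.

An \emph{embedding} is an injective, type-preserving map on agents and sites
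which preserves attachments, edges and freeness. This defines the category
$\mathbf{rSGe}_C$ of Ref.~\cite{dhh}. We call an embedding with domain $t$ an
\emph{extension} of $t$. We write $t\subseteq x$ when the inclusion map is an
embedding; after renaming, every embedding has this form. Note that
\begin{equation}\label{edges}
\text{if $t\subseteq x$, every edge of $x$ with an end in $t$ is an edge of $t$,}
\end{equation}
because that end cannot be free in $t$ and has only one edge in $x$.

\subsection{Rules and events}
A \emph{rule} $g=(L,R)$ is a pair of site graphs with the same agents, sites,
types and attachments. Its \emph{inverse} is $g\st=(R,L)$. A site is
\emph{modified} by $g$ if it lies on an edge which belongs to just one of $L$
and $R$.

Given $\phi:L\to t$, the \emph{rewrite} $t\st$ of $t$ along $\phi$ is obtained by
replacing the images of the edges of $L$ with the images of the edges of $R$.
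By (\ref{edges}), no other edge of $t$ meets $\phi(L)$. So $t\st$ is a site
graph, and the map $\phi$ is also an embedding $\phi\st:R\to t\st$. Rewriting by
$g\st$ along $\phi\st$ restores $t$ and $\phi$. Images of modified sites are
again called modified; at all other sites, $t$ and $t\st$ have the same edges.
The pair $g_\phi:=(t,t\st)$ is itself a rule, with inverse $g\st_{\phi\st}$.

\begin{lem}\label{comm}
Let $\phi:L\to t$ and $\gamma:t\to x$ be embeddings. Rewriting $x$ by $g_\phi$
along $\gamma$, or by $g$ along $\gamma\phi$, gives the same graph $x\st$. In
particular, the map $\gamma$ is an embedding $\gamma\st:t\st\to x\st$, and
$(\gamma\phi)\st=\gamma\st\phi\st$.
\end{lem}
\begin{proof}
Take $L\subseteq t\subseteq x$. Replacing the edges of $t$ with those of $t\st$
amounts to replacing the edges of $L$ with those of $R$.
\end{proof}

\subsection{Stochastic semantics}\label{ctmc}
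Let $\G$ be a finite family of rules closed under inversion. The labelled
transition system $\LTS_\G$ has mixtures as states. Its transitions from $x$ are
the \emph{events} $e=(g,\psi)$, with $g=(L,R)$ in $\G$ and $\psi:L\to x$. Such
an event leads to $x\st$, and has an inverse $e\st=(g\st,\psi\st)$ leading back,
so $\LTS_\G$ is \emph{symmetric}. As only edges change, the set $\LTS_\G(x)$ of
mixtures reachable from $x$ is finite.

Positive rates $k(g)$ define a continuous-time Markov chain $\LTS^k_\G$, whose
rate $q(y,z)$ from $y$ to $z\neq y$ is the sum of $k(g)$ over all events
$(g,\psi)$ from $y$ to $z$. By symmetry, it is irreducible on each
$\LTS_\G(x)$. A chain has \emph{detailed balance} for a distribution $\pi$ if
$\pi(y)\,q(y,z)=\pi(z)\,q(z,y)$ for all $y\ne z$. If the chain is finite and
irreducible, this implies that $\pi$ is its only invariant distribution, and
that it converges to $\pi$ from any initial distribution
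\cite[\S\S3.5--3.7]{norris}.

\subsection{Refinements and gaps}
A family of extensions $\phi_i:t\to t_i$ is a \emph{refinement} of $t$ if each
embedding of $t$ in a mixture can be written $\gamma\phi_i$ for exactly one
pair $(i,\gamma)$.\footnote{Ref.~\cite{dhh} also asks that the $\phi_i$ be epis.
This follows from the uniqueness of $\gamma$, since every site graph embeds in
a mixture: attach each dangling site to a new agent, then add all missing
sites as free sites.}
Refinements \emph{compose}: if we replace $\phi_i$ with its composites with the
members of a refinement of $t_i$, we again have a refinement, as one sees by
factorizing twice. They also \emph{invert}: if $(L,R)$ is a rule and $F$ refines
$L$, then $F\st:=(\phi\st)_{\phi\in F}$ refines $R$. Indeed, every embedding of
$R$ in a mixture has the form $\psi\st$, and Lemma~\ref{comm}, applied to the
rule and to its inverse, matches the factorizations of $\psi\st$ through $F\st$
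bijectively with those of $\psi$ through $F$.

A \emph{gap} of $t$ is either a dangling site, or a pair $(u,\tau)$ with $\tau$
missing at $u$. The \emph{cases} of a gap are the following site graphs
$t'\supseteq t$, each of which closes the gap with one new attachment. For a
dangling site $s$ of type $\tau$:
\begin{enumerate}
\item[(a)] attach $s$ to an agent of $t$ at which $\tau$ is missing (one case
  per such agent); or
\item[(b)] attach $s$ to a new agent, of the type to which $\tau$ belongs.
\end{enumerate}
For a missing site $(u,\tau)$:
\begin{enumerate}
\item[(c)] attach to $u$ a dangling site of $t$ of type $\tau$ (one case per
  such site); or
\item[(d)] attach to $u$ a new site of type $\tau$, which is either free (one
  case) or bound to a new dangling site (one case per type that may bind
  $\tau$).
\end{enumerate}
Every gap has finitely many cases, and at least one. To \emph{split} $t$ on a
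gap is to replace it with these cases.

If $t\subseteq x$ and $x$ is a mixture, each gap of $t$ is closed in $x$ by a
unique attachment, which we say \emph{fills} it. Conversely,
\begin{equation}\label{fills}
\text{an attachment $(s,u)$ of $x$ which is not in $t$, but has an end in $t$,
fills a gap of $t$.}
\end{equation}
Indeed, if $s$ is in $t$, it is dangling there, as it has no other attachment
in $x$. If $u$ is in $t$, the type of $s$ is missing at $u$, as $u$ has no
other site of that type in $x$.

\begin{lem}\label{split}
The inclusions of $t$ in the cases of any one gap form a refinement of $t$.
\end{lem}
\begin{proof}
Let $t\subseteq x$ with $x$ a mixture, and let $(s,u)$ fill the gap. An
embedding of a case in $x$ which fixes $t$ must send the new attachment to
$(s,u)$, and must send new agents and sites outside $t$. There are three
possibilities.

If $s$ and $u$ are both in $t$, then $s$ is dangling and its type is missing
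at $u$. The one case which fits is that of kind (a) or (c) attaching $s$
to $u$.

If only $s$ is in $t$, the gap is $s$, and the one case which fits is (b).

If only $u$ is in $t$, the gap is a missing site at $u$. By (\ref{edges}), the
partner of $s$ in $x$, if there is one, is also outside $t$. The one case which
fits is that of kind (d) recording that $s$ is free, or recording the type of
its partner.

In each situation the images of the new agents and sites are forced, and they
do define an embedding.
\end{proof}

\section{Rule generation}\label{rulegen}

From now on, $\G$ is a finite set of \emph{generator} rules closed under
inversion, and $\Pat$ is a finite set of connected site graphs, the \emph{energy
patterns}. An \emph{occurrence} in $t$ is an embedding $c\to t$ with $c$ in
$\Pat$. The vector $\Pat(t)\in\mathbb Z^{\Pat}$ counts the occurrences of each
pattern in $t$. Let $N\ge0$ be an upper bound on the number of attachments in
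a pattern.

\subsection{Balanced extensions}
Let $g=(L,R)$ be a generator. An event $(g,\psi)$ from $x$ to $x\st$
\emph{touches} those occurrences, in $x$ or in $x\st$, whose image contains a
modified site. An extension $\phi:L\to t$ is \emph{balanced} if, for every
embedding $\gamma$ of $t$ in a mixture $x$, each occurrence touched by
$(g,\gamma\phi)$ factors through $\gamma$ if it is in $x$, and through
$\gamma\st$ if it is in $x\st$. This is the notion of $\Pat$-balance of
Ref.~\cite{dhh}, with gluings of a pattern and $t$ viewed inside a mixture. The
definition is symmetric, so $\phi\st$ is balanced whenever $\phi$ is. We put
$\Delta\phi:=\Pat(t\st)-\Pat(t)$.

\begin{lem}\label{delta}
If $\phi:L\to t$ is balanced, then $\Pat(x\st)-\Pat(x)=\Delta\phi$ for every
$g_\phi$-event from $x$ to $x\st$.
\end{lem}
\begin{proof}
Take $t\subseteq x$, so that $t\st\subseteq x\st$. The occurrences which avoid
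the modified sites are the same in $x$ and $x\st$, and the same in $t$ and
$t\st$, so they cancel from both differences. By balance, the remaining
occurrences are the same in $x$ and $t$, and the same in $x\st$ and $t\st$.
\end{proof}

\subsection{Splitting in rounds}\label{rounds}
Given $\phi:L\to t$, call a gap of $t$ \emph{relevant} if, for some embedding
$\gamma$ of $t$ in a mixture, the attachment which fills it is the image of an
attachment of a pattern under an occurrence touched by $(g,\gamma\phi)$. A
\emph{strategy} selects, for each extension $\phi:L\to t$, a set of gaps of $t$
which includes the relevant ones. There is no other requirement. For instance,
one may select all gaps, and then relevance never has to be tested.

A strategy defines families $F_0,F_1,\dots$ of extensions of $L$. The family
$F_0$ consists of the identity of $L$. To get $F_{n+1}$, take each member
$L\subseteq t$ of $F_n$ and list its selected gaps in any order. Split $t$ on
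the first gap, split each resulting graph on the second unless that gap is
already closed, and so on to the end of the list. A member with no selected
gap is kept as it is.

\begin{thm}\label{refine}
For any strategy and any $n\ge N$, the family $F_n$ is a finite non-empty
refinement of $L$, and all its members are balanced.
\end{thm}
\begin{proof}
\emph{Finite non-empty refinement}: $F_n$ arises from the identity by finitely
many splits. Each split is a finite non-empty refinement by Lemma~\ref{split},
and refinements compose.

\emph{Balanced}: Let $L=t_0\subseteq t_1\subseteq\dots\subseteq t_n$ be the
successive ancestors in $F_0,\dots,F_n$ of a member $t_n$ of $F_n$. Let
$t_n\subseteq x$ with $x$ a mixture, and let $c\subseteq x$ be a touched
occurrence. Suppose that $c\not\subseteq t_n$, so that $c\not\subseteq t_i$ for
each $i\le n$.

Then some attachment $a_i$ of $c$ has an end in $t_i$ but is not in $t_i$.
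For otherwise, by (\ref{edges}), every link of $c$ with an end in $t_i$ would
be in $t_i$. As $c$ is connected and shares a modified site with $t_i$, all of
$c$ would be in $t_i$. Its free sites, being free in $x$, would be free in
$t_i$, giving $c\subseteq t_i$.

By (\ref{fills}), $a_i$ fills a gap of $t_i$. This gap is relevant, as $x$ and
$c$ show. So, if $i<n$, it is closed in $t_{i+1}$, which means that $a_i$ is in
$t_{i+1}$. Hence $a_0,\dots,a_n$ are $n+1>N$ distinct attachments of $c$, a
contradiction.

For a touched occurrence $c\subseteq x\st$, find the $a_i$ in the same way from
the chain $t_0\st\subseteq\dots\subseteq t_n\st\subseteq x\st$ of
Lemma~\ref{comm}. Rewriting changes no agent, site or attachment, so $a_i$
again fills a relevant gap of $t_i$, and the same count applies.
\end{proof}

Now choose one generator $g$ from each pair $\{g,g\st\}$, together with a
strategy and a number $n\ge N$, and set $F(g):=F_n$ and $F(g\st):=F_n\st$. (If
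$g=g\st$, rewriting changes nothing and the two definitions agree.) Both
families are finite non-empty refinements by balanced extensions. We define
$\GP$ as the family of rules $g_\phi$, indexed by $g\in\G$ and $\phi\in F(g)$.
It is finite and closed under inversion.

\subsection{Back to the triangles}\label{five}
Consider $g_{12}$, and select only the relevant gaps. Both missing sites of
$\q12\q$ are relevant, because of $T$, so the first round gives $12$,
${}^312$, $12^3$ and ${}^312^3$. In the first three, a free site rules out the
triangle and no gap is relevant. In the last, both dangling sites are
relevant. The left one can only go to a new agent of type $3$. The right one
then goes either to that agent or to another new one. No relevant gap remains,
and we end with
\[
12,\qquad {}^312,\qquad 12^3,\qquad \cyc{123},\qquad \q3123\q .
\]
These are the five rules obtained in \cite[App.~A]{dhh} by compressing the
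generated ones by hand.

\subsection{Rates and equilibrium}
Let $\eps\in\mathbb R^{\Pat}$ be any vector of \emph{energy costs}. The energy
of a mixture $y$ is $E(y):=\eps\cdot\Pat(y)$, and $\pi_x$ denotes the
probability distribution on $\LTS_\G(x)$ proportional to $\mathrm e^{-E(y)}$.
Positive rates $k$ on $\GP$ are \emph{compatible} with $\eps$ if, for each
$g_\phi$ in $\GP$,
\begin{equation}\label{compat}
\log k(g\st_{\phi\st})-\log k(g_\phi)=\eps\cdot\Delta\phi .
\end{equation}
Such rates always exist: as $\Delta\phi\st=-\Delta\phi$, one can take
$k(g_\phi)=\mathrm e^{-\eps\cdot\Delta\phi/2}$. The main theorem follows.

\begin{thm}\label{main}
Let $\GP$ be any of the finite rule sets of \S\ref{rounds}. Then
\begin{enumerate}
\item[(i)] the symmetric labelled transition systems $\LTS_{\GP}$ and $\LTS_\G$
  are isomorphic, by an isomorphism which is the identity on mixtures;
\item[(ii)] for all costs $\eps$, all rates $k$ compatible with $\eps$ and all
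  mixtures $x$, the chain $\LTS^k_{\GP}$ on $\LTS_{\GP}(x)=\LTS_\G(x)$ is
  irreducible, has detailed balance for $\pi_x$, and converges to $\pi_x$, its
  only invariant distribution.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Send the event $(g_\phi,\gamma)$ to $(g,\gamma\phi)$. Since each $F(g)$ is a
refinement, this is a bijection between the events of the two systems at any
given mixture. By Lemma~\ref{comm}, it preserves targets and inverses.

(ii) Let $(g_\phi,\gamma)$ be an event from $y$ to $z$. As $\phi$ is balanced,
Lemma~\ref{delta} gives $\eps\cdot\Delta\phi=E(z)-E(y)$, and (\ref{compat})
becomes
\[
\mathrm e^{-E(y)}\,k(g_\phi)=\mathrm e^{-E(z)}\,k(g\st_{\phi\st}).
\]
Inversion is a bijection between the events from $y$ to $z$ and those from $z$
to $y$. Summing over them and normalizing, we get
$\pi_x(y)\,q(y,z)=\pi_x(z)\,q(z,y)$. The remaining claims follow from
\S\ref{ctmc}.
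\end{proof}

The rules do not depend on $\eps$. Note also that this last proof works for
any refinements $F(g)$ by balanced extensions with $F(g\st)=F(g)\st$, however
they were found.

\section{The absorb-or-avoid policy}\label{aoa}

We now relate the above to the policy of \cite[\S3.3]{dhh}. Let $L\subseteq t$.
A \emph{rewind} of $t$ is a site graph $t'$ with $L\subseteq t'\subseteq t$. A
\emph{relevant minimal gluing} on $t'$ is a site graph which is the union of
embedded copies of $t'$ and of a pattern, the latter containing a modified
site. At an agent $u$ of $t$, the policy \emph{requests} the sites that $u$ has
in $L$, and those that it has in some relevant minimal gluing on a rewind
containing $u$. It also makes the corresponding requests for $R\subseteq t\st$.

\subsection{The policy as a strategy}
Select the missing sites which are requested, together with the relevant
dangling sites. Every relevant missing site is requested: take $t'=t$, and for
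the gluing take the union of $t$ (or $t\st$) with the touched occurrence. So
this is a strategy.

Moreover, it stops by itself. A balanced extension has no relevant gap, so, by
Th.~\ref{refine}, only missing sites are selected after round $N$. Splitting on
a missing site adds no agent, and therefore lowers the number of missing sites.
Hence $F_n$ is eventually constant. The final family is finite, it meets every
request of the policy, and Th.~\ref{main} holds for it.

For $g_{12}$, the first two rounds are those of \S\ref{five}. In the third, the
rewinds $\q312\q$ and $\q123\q$ request the two missing sites of $\q3123\q$. The
process then stops with
\[
12,\quad {}^312,\quad 12^3,\quad \cyc{123},\quad
3123,\quad {}^23123,\quad 3123^1,\quad {}^23123^1 ,
\]
which is exactly the list derived in \cite[\S3.5]{dhh}.

\subsection{Why not all mature extensions}\label{literal}
The formal definition in Ref.~\cite{dhh} is different. It calls $L\subseteq t$
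\emph{mature} if every component of $t$ contains an agent of $L$ and every agent
has exactly its requested sites, and it takes all mature extensions up to
isomorphism. Read literally, this definition fails in two ways.

First, mature extensions can overlap. In the running example, ${}^312^3$ and
$\cyc{123}$ are both mature, since gluing $T$ requests both sites of each of
their agents. An event which breaks a triangle factors through both, so it is
counted twice, contrary to (i). Also, ${}^312^3$ is not balanced. The worked
example of Ref.~\cite{dhh} avoids this by splitting ${}^312^3$ further, as our
strategy does.

Second, there can be infinitely many mature extensions, even among the
balanced ones without dangling sites. Keep $g_{12}$, and let the only pattern
be $c=\q312312\q$. Let $t$ be the chain $(123)^m$, with both ends free and with
$L$ on its first two agents. We claim that both sites are requested at each
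agent of the $j$th block $123$, for every $j\le m$. Use the rewind
$\q(123)^j\q$. If $j=1$, embed this rewind in $c$. If $j\ge2$, lay the first
four agents of $c$ on the last four of the rewind, and the last two agents of
$c$ on $L$; this closes the rewind into a cycle of length $3j$. Either way we
have a relevant minimal gluing in which the $j$th block is covered by the
second, third and fourth agents of $c$, and these have both their sites. So
$t$ is mature for every $m\ge1$. It is also balanced, being a mixture.

The finiteness argument of \cite[Th.~3.1]{dhh} needs a requested site to be
close to $L$ in the rewind, whereas here it is close only in the gluing. In
\S\ref{rounds} finiteness comes from the number of rounds, and no estimate of
distances is required.

\section{Conclusion}

The main theorem of thermodynamic graph-rewriting rests on two facts about site
graphs. A gap can be closed in finitely many mutually exclusive ways; and a
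connected occurrence which is partly in view always continues through a gap.
The first makes every stage of the construction a finite refinement, and the
second makes the $N$th stage balanced.

Since every strategy is correct, the choice among them is a matter of economy
and of the kinetic distinctions that a modeller wants to draw. In the running
example, selecting only the relevant gaps gives five rules per generator,
against eight for the original policy. We have not addressed how to find a
balanced refinement with the fewest rules.

\end{document}
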